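\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Tn}{\mathbb{T}^n}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\vf}{\overset{\rightharpoonup}{v}{}}
\newcommand{\vb}{\overset{\leftharpoonup}{v}{}}
\newcommand{\vcu}{v^{\mathrm{cu}}}

\title[Kinematics of Bredinger's problem]
{An elementary proof of the kinematics of Bredinger's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

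\begin{abstract}
Arnaudon, Cruzeiro, L\'eonard and Zambrini associated an entropy minimization
problem on path space with incompressible viscous fluids. They showed that the
backward velocity of a regular solution, given its final position, solves the
momentum equation of the Navier--Stokes system, and that its current velocity
solves the continuity equation.

This note proves their theorem without stochastic calculus. Over a short time,
a regular solution is a Brownian motion carrying an explicit weight. After one
Taylor expansion, the total mass of this weight gives the Hamilton--Jacobi
equation and its barycenter gives the velocity. The argument covers the torus
and the whole space, allows shocks, and needs no growth condition.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{ACLZ}, Arnaudon, Cruzeiro, L\'eonard and Zambrini proposed a viscous
counterpart of Brenier's least action principle \cite{Bre89}. It is called
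Bredinger's problem, and its action is the relative entropy with respect to the
reversible Brownian motion $R$. Its regular solutions have the form
\[
P=\exp\Big(\eta(X_0,X_1)+\sum_{s\in\cS}\theta_s(X_s)
  +\int_0^1p(t,X_t)\,dt\Big)\,R .
\]
The main theorem of that article links these measures with fluid mechanics. If
$a$ is the diffusion coefficient, the backward velocity $v$ of
$P(\cdot\mid X_1=y)$, the marginal flow $\mu$ of $P$ and its current velocity
$\vcu$ satisfy
\[
(\partial_t+v\cdot\nabla)v=\frac a2\Delta v-a\nabla p,
\qquad
\partial_t\mu+\nabla\cdot(\mu\vcu)=0 .
\]
The full statement is \cite[Theorem 4.5]{ACLZ}, and most of the work lies in its
forward version \cite[Theorem 4.4]{ACLZ}. (Numbers refer to the text of April
2017.) Both are proved below.

Here is the idea. Given its past, a particle located at $z$ at time $t$ makes a
Brownian step $\beta$ of short duration $h$, weighted by a density $W$. This
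density is explicit in terms of a Feynman--Kac potential $\psi$, and Taylor's
formula leads to
\begin{align*}
E[W]&=1+h\Big(\partial_t\psi+\frac a2\Delta\psi+\frac a2|\nabla\psi|^2+p\Big)+o(h),\\
E[W\beta]&=h\,a\nabla\psi+o(h).
\end{align*}
Since $E[W]=1$, the first line is a Hamilton--Jacobi equation. The second says
that the velocity is $a\nabla\psi$. We stop the step on the boundary of a fixed
ball. This keeps the mass equal to one and makes the remainders uniform,
whatever the data do at infinity.

\subsection*{Literature}
The proof in \cite{ACLZ} represents the density of $P$ by Girsanov's theory,
compares this representation with It\^o's formula, and concludes by uniqueness
of the decomposition of a semimartingale. Garc\'ia-Zelada and Huguet \cite{GH}
extend the theorem to compact manifolds with boundary, and L\'eonard
\cite{Leo22} treats Feynman--Kac measures with irregular potentials. Both rely
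on Girsanov's theory under a finite entropy condition. The shortest earlier
route that I know is the textbook treatment of Doob's transform \cite{Doob57} by
It\^o's formula and Girsanov's theorem \cite{RY99,FS06}. It has to be completed
by F\"ollmer's results \cite{Foe86}, which bound the drift in $L^2$ and identify
it with Nelson's velocity.

None of these results is used here, and no stochastic integral appears. The
equation, its shock conditions, the drift, the $L^2$ bound and Nelson's limit
all come from Lemma \ref{lem-step}. This is the sense in which the proof is
simpler.

Its ingredients are classical. Describing a diffusion by its short-time moments
goes back to Kolmogorov \cite{Kol31}; for Schr\"odinger and Bernstein processes,
see \cite{Jam75,Zam86,VZ}. Feynman \cite{Fey48} derived a wave equation by
expanding one step of a path integral. Stopped increments appear in Dynkin's
characteristic operator \cite{Dyn65} and in the velocities of \cite{GH}. The
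last stage of the proof, which reverses time and averages two Fokker--Planck
equations, is the argument of \cite{Nel67,ACLZ}. The contribution of this note
is to reduce everything before that stage to one stopped step.

\subsection*{Outline of the paper}
Section \ref{sec-bre} gives the definitions. The short step is analysed in
Section \ref{sec-step}, and the two theorems are deduced in Section
\ref{sec-kin}. The results of \cite{ACLZ} on duality, on the general shape of
minimizers and on existence are neither used nor reproved.

\subsection*{Notation}
The state space $\XX$ is $\Rn$ or the flat torus $\Tn$, and $X$ is the canonical
process on $C([0,1],\XX)$. On the torus, increments are taken along a continuous
lift of the path. For a path measure $Q$, we write $Q_t$ for the law of $X_t$,
$Q_{01}$ for the law of $(X_0,X_1)$, and $Q^*$ for the image of $Q$ under the
time reversal $t\mapsto1-t$. The relative entropy is
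$H(Q|R)=\int\log(dQ/dR)\,dQ$. We write $f_t(z)$ or $f(t,z)$ indifferently.

Fix $a>0$ and put $b=\sqrt a\,B$, where $B$ is a standard Brownian motion. The
law of $(z+b_{r-t})_{t\le r\le1}$ is $R_{t,z}$, with expectation $E_{t,z}$. We
set $R^x=R_{0,x}$ and $R=\int R^x\,\vol(dx)$. The heat kernel being symmetric,
$R^*=R$.

\subsection*{Prerequisites}
We use three facts, for which see \cite{RY99}.
\begin{enumerate}[(i)]
\item The process $b$ is Markov, and $b_t$ and $b^i_tb^j_t-a\delta_{ij}t$ are
martingales.
\item Optional stopping: if $(M_t)_{t\le1}$ is a right-continuous martingale and
$\tau\le1$ is a stopping time, then $M_\tau=E[M_1\mid\mathcal F_\tau]$.
\item The variable $Z:=\sup_{t\le1}|b_t|$ satisfies $Ee^{cZ^2}<\infty$ for some
$c>0$.
\end{enumerate}

\section{Bredinger's problem}\label{sec-bre}

Let $\cS\subset(0,1)$ be a finite set of shock times and $\cT\subset[0,1]$ a
finite union of intervals. Bredinger's problem is
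\[
H(Q|R)\to\min;\qquad Q_t=\mu_t\ \ (t\in\cS\cup\cT),\quad Q_{01}=\pi .
\]
Incompressibility corresponds to $\cT=[0,1]$ and $\mu_t=\vol$.

\subsection*{Stochastic velocities}
Two notions of velocity occur in \cite{ACLZ}, and we shall obtain both. A field
$v$ is a \emph{forward drift} of $Q$ if $X_t-X_0-\int_0^tv_r(X_r)\,dr$ is a
local $Q$-martingale. It is a \emph{backward drift} of $Q$ if $-v_{1-t}$ is a
forward drift of $Q^*$. \emph{Nelson's velocities} \cite{Nel67} are
\begin{align*}
\vf^Q_t&=\lim_{h\downarrow0}h^{-1}E_Q[X_{t+h}-X_t\mid X_{[0,t]}],\\
\vb^Q_t&=\lim_{h\downarrow0}h^{-1}E_Q[X_t-X_{t-h}\mid X_{[t,1]}].
\end{align*}
Time reversal exchanges them and changes their sign.

\subsection*{Regular solutions}
Take real measurable functions $\eta$ on $\XX^2$, $p$ on $\cT\times\XX$, and
$\theta_s$ on $\XX$ for $s\in\cS$. Set $p_t=0$ for $t\notin\cT$ and $\theta_s=0$
for $s\notin\cS$. Define
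\begin{equation}\label{eq-P}
\begin{gathered}
A_{t,r}=\sum_{t<s\le r}\theta_s(X_s)+\int_t^rp(s,X_s)\,ds,
\qquad P=e^{\eta(X_0,X_1)+A_{0,1}}\,R,\\
\psi^x_t(z)=\log E_{t,z}\big[e^{\eta(x,X_1)+A_{t,1}}\big].
\end{gathered}
\end{equation}
Since $R^*=R$, the measure $P^*$ has the same form, with data
\begin{equation}\label{eq-star}
\eta^*(y,x)=\eta(x,y),\qquad\theta^*_s=\theta_{1-s},\qquad p^*_t=p_{1-t}.
\end{equation}

\begin{definition}\label{def-reg}
The measure $P$ is \emph{forward regular} if, for every $x$, the functions
$\eta(x,\cdot)$ and $\theta_s$ are continuous, $\psi^x$ is finite, and there is
a subdivision $0=t_0<\dots<t_m=1$ containing $\cS$ such that for each $k$:
\begin{enumerate}[(a)]
\item $\psi^x$ is of class $C^{1,2}$ on $[t_{k-1},t_k)\times\XX$;
\item $p$, $\psi^x$ and $\nabla\psi^x$ extend continuously from
$(t_{k-1},t_k)\times\XX$ to its closure.
\end{enumerate}
It is \emph{regular} if $P$ and $P^*$ are forward regular. It is a
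\emph{regular solution} if, in addition, $H(P|R)$, $H(P_0|\vol)$ and
$H(P_1|\vol)$ are finite and $dt\,P_t(dz)$ is locally finite.
\end{definition}

\begin{remarks}\
\begin{enumerate}[(a)]
\item This spells out \cite[Definition 4.1]{ACLZ}, where $\psi^x$ is required to
be $C^2$ in space and piecewise $C^1$ in time, and all the objects and equations
involved are required to make sense. The regularity of $P^*$ is needed there
too, because the forward theorem is applied to $P^*$. It is stated explicitly
in \cite{GH}.
\item Finite entropies are part of being a solution in
\cite[Section 1]{ACLZ}, and local finiteness gives a meaning to
$\partial_t\mu$. The mass of $P$ may be infinite. Its minimality will play no
role.
\item At a subdivision time, $\partial_t$ and $p$ are taken from the right in
forward equations, and from the left in backward equations.
\end{enumerate}
\end{remarks}

\section{A short step}\label{sec-step}

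In this section $P$ is forward regular, $x$ is fixed, $\psi=\psi^x$ and
\[
L=\partial_t+\frac a2\Delta+a\nabla\psi\cdot\nabla .
\]
As long as $x$ is fixed we work in $\Rn$: on the torus, lift the paths and
regard the data as periodic functions. A compact interval contained in some
$[t_{k-1},t_k)$ is called a \emph{regular interval}.

\subsection*{The weight}
For $t\le r\le1$, put
\[
M_{t,r}=\exp\big(A_{t,r}+\psi_r(X_r)-\psi_t(X_t)\big).
\]
By \eqref{eq-P} and the Markov property,
$M_{t,r}=E_{t,z}[M_{t,1}\mid X_{[t,r]}]$. So $r\mapsto M_{t,r}$ is a
right-continuous $R_{t,z}$-martingale starting from $1$. In particular
$P^x:=M_{0,1}R^x$ is a probability measure. It is $P(\cdot\mid X_0=x)$, because
\[
P=\int P^x\,e^{\psi^x_0(x)}\,\vol(dx).
\]
As $M_{0,1}=M_{0,t}M_{t,1}$, the Markov property also gives, for any nonnegative
or $P^x$-integrable function $F$ of $X_{[t,1]}$,
\begin{equation}\label{eq-bayes}
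E_{P^x}[F\mid X_{[0,t]}]=E_{t,X_t}[M_{t,1}F].
\end{equation}

Take an open ball $K$, a point $z\in K$ and times $t<t+h\le1$. Under $R_{t,z}$,
the step ends at
\[
\tau=(t+h)\wedge\inf\{r\ge t:X_r\notin K\}.
\]
Its duration, its displacement and its weight are
\[
\rho=\tau-t,\qquad\beta=X_\tau-z,\qquad W=M_{t,\tau}.
\]
For a given $K$, the variable $\log W$ is bounded uniformly in $(t,z,h)$. By
optional stopping, $E_{t,z}[M_{t,1}F]=E_{t,z}[WF]$ when $F$ is bounded and
determined by the path up to $\tau$, and
\begin{equation}\label{eq-mom}
E_{t,z}[W]=1,\qquad E_{t,z}[\beta]=0,\qquad
E_{t,z}[\beta^i\beta^j]=a\delta_{ij}E_{t,z}[\rho].
\end{equation}
By scaling, $\sup_{t\le r\le t+h}|X_r-z|$ has the law of $\sqrt h\,Z$. Since
$EZ^6<\infty$, we have for each fixed $z\in K$
\begin{equation}\label{eq-tail}
R_{t,z}(\rho<h)=O(h^3),\qquad\text{hence}\qquad E_{t,z}[\rho]=h+o(h).
\end{equation}

\subsection*{Expanding the weight}
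We write $\delta u=u(\tau,X_\tau)-u(t,z)$.

\begin{lemma}\label{lem-step}\
\begin{enumerate}[(a)]
\item For $s\in\{t_1,\dots,t_m\}$, we have $\psi_{s^-}=\psi_s+\theta_s$.
\item On $[0,1)\times\Rn$, we have
$\partial_t\psi+\frac a2\Delta\psi+\frac a2|\nabla\psi|^2+p=0$.
\item Let $I$ be a regular interval and $u\in C^{1,2}(I\times\Rn)$. Then
\[
E_{t,z}[W\delta u]\qquad\text{and}\qquad
E_{t,z}\Big[W\int_t^\tau Lu(r,X_r)\,dr\Big]
\]
are both equal to $E_{t,z}[\rho]\,Lu(t,z)+o(h)$, uniformly over $z\in K$ and
$[t,t+h]\subset I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $t=s-h$ and realize the step as $X_{t+r}=z+b_r$. As $h\to0$, almost
surely $\tau=s$ eventually, and $W\to\exp(\theta_s+\psi_s-\psi_{s^-})(z)$. Since
$W$ is bounded and has mean $1$, this limit equals $1$.

(b) and (c). Let $[t,t+h]\subset I$ and
$\varepsilon=\sqrt h+\sup_{t\le r\le\tau}|X_r-z|$. This variable is bounded, and
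$\rho\le\varepsilon^2$, $|\beta|\le\varepsilon$. Write $U\approx V$ when
$|U-V|\le\varepsilon^2\omega(\varepsilon)$ for a bounded nondecreasing function
$\omega$, independent of $(t,z,h)$, with $\omega(0^+)=0$. In that case,
dominated convergence gives the uniform estimate
\[
E_{t,z}|U-V|\le h\,E\big[(1+Z)^2\,\omega\big(\sqrt h\,(1+Z)\big)\big]=o(h).
\]
Apply Taylor's formula on the compact set $I\times\overline K$. With all
coefficients evaluated at $(t,z)$,
\[
\delta u\approx\nabla u\cdot\beta+\tfrac12\beta\cdot\nabla^2u\,\beta
 +\rho\,\partial_tu,
\qquad \log W\approx\delta\psi+\rho\,p .
\]
In particular $\delta u=\nabla u\cdot\beta+O(\varepsilon^2)$ and
$\log W=\nabla\psi\cdot\beta+O(\varepsilon^2)$. Therefore
\begin{align*}
W&\approx1+\delta\psi+\rho\,p+\tfrac12(\nabla\psi\cdot\beta)^2,\\
W\delta u&\approx\delta u+(\nabla\psi\cdot\beta)(\nabla u\cdot\beta),\\
W\textstyle\int_t^\tau Lu(r,X_r)\,dr&\approx\rho\,Lu .
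\end{align*}
Now take expectations with the help of \eqref{eq-mom}, which shows that
\[
E_{t,z}[\delta u]=E_{t,z}[\rho]\,\Big(\partial_tu+\frac a2\Delta u\Big)+o(h).
\]
The last two expansions give (c). The first one gives
\[
0=E_{t,z}[\rho]\,\Big(\partial_t\psi+\frac a2\Delta\psi
 +\frac a2|\nabla\psi|^2+p\Big)+o(h),
\]
and (b) follows from \eqref{eq-tail}, since $I$ and $K$ are arbitrary.
\end{proof}

\subsection*{Adding the steps}
Suppose that $x\in K$. Let $\sigma$ be the exit time of $X$ from $K$, with
$\sigma=1$ if there is no exit.

\begin{lemma}\label{lem-sum}
Let $N$ be a continuous adapted process such that $N_{\cdot\wedge\sigma}$ is
bounded. Assume that for each regular interval $I$ there is
$u\in C^{1,2}(I\times\Rn)$ with
\[
N_t-N_s=u(t,X_t)-u(s,X_s)-\int_s^tLu(r,X_r)\,dr,\qquad s\le t\text{ in }I .
\]
Then $N_{\cdot\wedge\sigma}$ is a $P^x$-martingale.
\end{lemma}

\begin{proof}
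The increment of $N_{\cdot\wedge\sigma}$ over $[t,t+h]\subset I$ is zero on
$\{\sigma\le t\}$, and is $\delta u-\int_t^\tau Lu(r,X_r)\,dr$ on
$\{\sigma>t\}$. By \eqref{eq-bayes} and Lemma \ref{lem-step}(c), its conditional
expectation given $X_{[0,t]}$ is uniformly $o(h)$. Cutting $[s,t]\subset I$ into
$j$ equal steps, we get
\[
\big|E_{P^x}[N_{t\wedge\sigma}-N_{s\wedge\sigma}\mid X_{[0,s]}]\big|
\le j\cdot o(1/j)\longrightarrow0 .
\]
By bounded convergence the martingale property extends to each $[t_{k-1},t_k]$,
hence to $[0,1]$.
\end{proof}

\section{Kinematics of regular solutions}\label{sec-kin}

\subsection*{The forward velocity}
The next statement contains \cite[Theorem 4.4]{ACLZ}.

\begin{theorem}\label{thm-fwd}
Let $P$ be forward regular and $x\in\XX$.
\begin{enumerate}[(a)]
\item The potential $\psi=\psi^x$ is a classical solution of
\begin{equation}\label{eq-HJ}
\begin{cases}
\partial_t\psi+\frac a2\Delta\psi+\frac a2|\nabla\psi|^2+p=0,
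  &t\in[0,1)\setminus\cS,\\
\psi_t-\psi_{t^-}=-\theta_t,&t\in\cS,\\
\psi_1=\eta(x,\cdot),
\end{cases}
\end{equation}
and it is continuous at every time outside $\cS$.
\item The field $a\nabla\psi^x$ is a forward drift of $P^x$, and
\begin{equation}\label{eq-energy}
\frac a2\,E_{P^x}\int_0^1|\nabla\psi^x_t(X_t)|^2\,dt\le H(P^x|R^x).
\end{equation}
\item If $H(P^x|R^x)<\infty$, then for every $t\in[0,1)$ Nelson's velocity
$\vf^{P^x}_t$ exists $P^x$-a.s.\ and equals $a\nabla\psi^x_t(X_t)$.
\end{enumerate}
In particular, a regular solution satisfies
$\vf^P_t=a\nabla\psi^{X_0}_t(X_t)$, $P$-a.e.
\end{theorem}

\begin{proof}
(a) This is Lemma \ref{lem-step}(a) and (b).

(b) For $u\in C^{1,2}([0,1]\times\Rn)$, Lemma \ref{lem-sum} with $K\uparrow\Rn$
shows that
\begin{equation}\label{eq-mp}
u(t,X_t)-\int_0^tLu(r,X_r)\,dr\quad\text{is a local $P^x$-martingale.}
\end{equation}
The coordinate functions give the drift. Next, (a) shows that $\log M_{0,t}$ is
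continuous and that $L\psi=\frac a2|\nabla\psi|^2-p$. So Lemma \ref{lem-sum}
applies, with $u=\psi$, to
$N_t=\log M_{0,t}-\frac a2\int_0^t|\nabla\psi_r(X_r)|^2\,dr$. Together with
optional stopping and Jensen's inequality, it yields
\[
\frac a2\,E_{P^x}\int_0^\sigma|\nabla\psi_t(X_t)|^2\,dt
=E_{R^x}[M_{0,\sigma}\log M_{0,\sigma}]\le H(P^x|R^x).
\]
Let $K\uparrow\Rn$ to obtain \eqref{eq-energy}.

(c) Fix $z$ and a ball $K$ containing it. For the coordinate functions, Lemma
\ref{lem-step}(c) and \eqref{eq-tail} give
\[
E_{t,z}[M_{t,1}(X_\tau-z)]=h\,a\nabla\psi_t(z)+o(h).
\]
In view of \eqref{eq-bayes}, it remains to replace $\tau$ by $t+h$. Let
$D=\sup_{r\ge t}|X_r-X_t|$. Young's inequality
$cD^2M_{0,1}\le M_{0,1}\log M_{0,1}+e^{cD^2}$ shows that $E_{P^x}D^2<\infty$.
Hence $E_{t,z}[M_{t,1}D^2]<\infty$ for $P^x_t$-almost every $z$. For such $z$,
the Cauchy--Schwarz inequality and \eqref{eq-tail} give
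\[
E_{t,z}\big[M_{t,1}|X_{t+h}-X_\tau|\big]
\le2\,E_{t,z}[M_{t,1}D^2]^{1/2}\,E_{t,z}[W\mathbf 1_{\{\rho<h\}}]^{1/2}
=O(h^{3/2}),
\]
which proves (c).

Finally, $dP/dR=(dP_0/d\vol)(x)\,dP^x/dR^x$ on $\{X_0=x\}$. For a regular
solution, taking logarithms and integrating gives
\begin{equation}\label{eq-chain}
\int H(P^x|R^x)\,P_0(dx)=H(P|R)-H(P_0|\vol)<\infty .
\end{equation}
So (c) applies to $P_0$-almost every $x$.
\end{proof}

\subsection*{The fluid equations}
Let $P$ be regular, and let $\xi^y$ be the potential \eqref{eq-P} of the
reversed data \eqref{eq-star}. Put $\varphi^y_t=-\xi^y_{1-t}$, that is
\[
\varphi^y_t(z)=-\log E_R\Big[\exp\Big(\eta(X_0,y)+\sum_{s<t}\theta_s(X_s)
 +\int_0^tp(s,X_s)\,ds\Big)\,\Big|\,X_t=z\Big].
\]
For a regular solution, set $\mu_t=P_t$ and
\begin{gather*}
\vf_t(z)=E_P[a\nabla\psi^{X_0}_t(X_t)\mid X_t=z],\qquad
\vb_t(z)=E_P[a\nabla\varphi^{X_1}_t(X_t)\mid X_t=z],\\
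\vcu=(\vf+\vb)/2 .
\end{gather*}
By \eqref{eq-energy} and \eqref{eq-chain}, applied to $P$ and to $P^*$, the two
processes being averaged belong to $L^2(dt\otimes P)$. These fields are
therefore well defined in $L^2(dt\,\mu_t(dz))$. We can now prove
\cite[Theorem 4.5]{ACLZ}.

\begin{theorem}\label{thm-main}
Let $P$ be regular. For every $y\in\XX$, the field $v^y=a\nabla\varphi^y$ is a
backward drift of $P(\cdot\mid X_1=y)$. The potential $\varphi=\varphi^y$ solves
\begin{equation}\label{eq-HJB}
\begin{cases}
\partial_t\varphi-\frac a2\Delta\varphi+\frac a2|\nabla\varphi|^2+p=0,
  &t\in(0,1]\setminus\cS,\\
\varphi_t-\varphi_{t^+}=\theta_t,&t\in\cS,\\
\varphi_0=-\eta(\cdot,y),
\end{cases}
\end{equation}
and the velocity $v=v^y$ solves
\begin{equation}\label{eq-NS}
\begin{cases}
(\partial_t+v\cdot\nabla)v=\frac a2\Delta v-\nabla(ap),
  &t\in(0,1]\setminus\cS,\\
v_t-v_{t^+}=a\nabla\theta_t,&t\in\cS,\\
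v_0=-a\nabla_x\eta(\cdot,y).
\end{cases}
\end{equation}
The first line of \eqref{eq-NS} holds in the sense of distributions, hence
pointwise wherever its terms are continuous.

If $P$ is a regular solution, then for every $t\in(0,1]$ we have
$\vb^P_t=v^{X_1}_t(X_t)$, $P$-a.e., and in the sense of distributions on
$(0,1)\times\XX$,
\begin{equation}\label{eq-cont}
\partial_t\mu+\nabla\cdot(\mu\vcu)=0 .
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm-fwd} to $P^*$ and replace $t$ by $1-t$. This identifies
the backward drift and Nelson's backward velocity, and turns \eqref{eq-HJ} into
\eqref{eq-HJB}. Outside $\cS$, the potential $\varphi$ is continuous while
$\nabla\varphi$ and $p$ are locally bounded, so the first line of \eqref{eq-HJB}
also holds there in the sense of distributions. Applying $a\nabla$ to
\eqref{eq-HJB} gives \eqref{eq-NS}, because $\nabla|v|^2/2=(v\cdot\nabla)v$ for
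a gradient field.

Now let $P$ be a regular solution and $u\in C_c^\infty((0,1)\times\XX)$. For
each $x$, the local martingale \eqref{eq-mp} is bounded, so
$E_{P^x}\int_0^1Lu(t,X_t)\,dt=0$. Integrate this identity against $P_0(dx)$.
Fubini's theorem applies, since $\nabla\psi^{X_0}_t(X_t)$ is in
$L^2(dt\otimes P)$ and $dt\,\mu_t(dz)$ is finite on the support of $u$.
Conditioning on $X_t$, we find
\[
\int_0^1\!\!\int_\XX\Big(\partial_tu+\vf\cdot\nabla u+\frac a2\Delta u\Big)
 \,d\mu_t\,dt=0 .
\]
The same identity for $P^*$ and the test function $u(1-t,z)$ reads
\[
\int_0^1\!\!\int_\XX\Big(\partial_tu+\vb\cdot\nabla u-\frac a2\Delta u\Big)
 \,d\mu_t\,dt=0 .
\]
Their half-sum is \eqref{eq-cont}.
\end{proof}

\begin{remark}[\emph{Incompressibility}]
When $\mu_t=\vol$ for all $t$, equation \eqref{eq-cont} becomes
$\nabla\cdot\vcu=0$. As in \cite{ACLZ}, the two equations of the Navier--Stokes
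system are satisfied by two different fields, $v^y$ and $\vcu$.
\end{remark}

\begin{remark}[\emph{The side conditions}]
Two misprints of the April 2017 text are corrected in \eqref{eq-HJB} and
\eqref{eq-NS}. First, the backward shock conditions are printed there with $t^-$
in place of $t^+$. But $\varphi_t=-\xi_{1-t}$, which is also the definition used
there, is left-continuous. For example, on the torus with $\eta=0$, $p=0$ and
$\cS=\{s\}$, one has $\varphi_t=0$ for $t\le s$ and $\varphi_{s^+}=-\theta_s$.
Second, the shock and initial conditions for $v=a\nabla\varphi$ are printed
without their factor $a$.
\end{remark}

\end{document}
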